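# When one signal suffices to persuade an inattentive and privately informed receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender faces a receiver who chooses how much attention to pay and privately knows her outside option, her attention cost, and her belief about the state. Dall'Ara (2024) shows that a menu of signals is equivalent to a single signal if the menu is deterministic and the receiver's type is independent of the state. We determine exactly when the equivalence holds without these restrictions. Every mechanism is equivalent to a signal if and only if the types who respond to information share one belief and, up to scale, one regular value of attention. Otherwise, screening is strictly profitable for some type distribution. If a multiplier of the attention cost is privately known, the condition singles out isoelastic costs. With linear costs and $n$ types, screening can multiply the sender's payoff by a factor arbitrarily close to $n$, and never by more.

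**Keywords:** Persuasion; Inattention; Screening; Random mechanisms.
**JEL codes:** D82, D83, D91.

## 1 Introduction

A publisher can send one newsletter to everyone, or let readers choose among editions. It can also vary the quality of an edition over time and tell readers which issues deserve their attention. This paper asks when these additional instruments help to persuade an audience.

We study a game between Sender (he) and Receiver (she). Receiver takes a binary action, and she sees the realization of Sender's signal with a probability that she chooses at a cost. Theorem 1 of Dall'Ara (2024) shows that every menu of signals is equivalent to one signal. The theorem has two restrictions.

First, the menu is deterministic. In a general mechanism (Myerson, 1982), Sender can draw the signal at random and announce the draw before Receiver chooses her effort. Dall'Ara gives an example in which this raises Sender's payoff by the factor $337/336$. That paper also gives two cases in which it does not help, both with a known outside option. Second, Receiver's type is independent of the state. Conditions for the equivalence under dependence, and with more actions, are left open there.

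We remove both restrictions and obtain a necessary and sufficient condition (Theorem 1). Let $V(v)$ be Receiver's gain, net of attention costs, from a signal that would be worth $v$ if she observed it for free. The equivalence holds for all mechanisms exactly if the types who can gain from information have the same belief and proportional functions $V$, and $V$ is either linear or has a nondecreasing and concave ratio $V'/V''$. We assume no smoothness, convexity, or monotonicity of costs. If the condition fails, then for some type distribution a mechanism gives Sender strictly more than every signal.

If a multiplier of the attention cost is privately known, the condition amounts to isoelastic costs (Corollary 1). The equivalent signal is then explicit: take an $L^q$ norm within each lottery and an upper envelope across lotteries. If the condition fails, the loss from using one signal can be as large as possible (Theorem 2).

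**Related literature.** Within the persuasion framework of Kamenica and Gentzkow (2011), the equivalence with costless attention is due to Kolotilin, Mylovanov, Zapechelnyuk, and Li (2017), hereafter KMZL. We use their envelope argument, and Dall'Ara's reduction of the effort choice to net informativeness.

Guo and Shmaya (2019) allow the type to be correlated with the state. They show by example that the equivalence can fail, and prove that a public signal remains optimal if types are suitably ordered. We show that every difference in beliefs breaks the equivalence once the outside option varies freely. With many actions and costless attention, Candogan and Strack (2023) show that screening can multiply Sender's payoff by the number of types. We obtain this factor with two actions.

The concavity of $V'/V''$ is the classical condition for a quasi-arithmetic mean to be convex (Hardy, Littlewood, and Pólya, 1934, Theorem 106). Páles and Pasteczka (2020) show that a convex quasi-arithmetic mean has a twice differentiable generator. We adapt their argument, because signals generate only a restricted set of directions.

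**Outline.** Section 2 sets up the game and Section 3 studies Receiver. Section 4 contains the characterization. Section 5 bounds the value of screening and treats upper censorships. Section 6 considers more actions and the scope of the results, and Section 7 concludes. Proofs are in the appendices.

## 2 Model

### 2.1 Players, actions, and payoffs

The state is $\theta\in[0,1]$. Receiver's type $(c,s)\in[0,1]\times S$ consists of an outside option $c$ and a *group* $s$, where $S$ is any nonempty set. She chooses an effort $e\in[0,1]$ and an action $a\in\{0,1\}$, and receives
$$a(\theta-c)-K_s(e).$$
The first term is her material payoff. The cost $K_s$ is continuous, and we normalize $\min K_s=0$. Sender receives $a$.

### 2.2 Information and timing

Given type $(c,s)$, the state has a positive density $f_s$, with distribution function $F_s$ and mean $x_s$. We call $F_s$ the *belief* of group $s$. A type distribution is *smooth* if it is supported on finitely many groups and, within each, $c$ has a continuously differentiable density $g_s$ on $[0,1]$.

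A *signal* is a Markov kernel from states to a standard Borel message space. A *lottery* $\mu$ draws an announcement $z$, independently of the state, and uses a signal $\pi_z$ that depends measurably on $z$. A *mechanism* $\mathcal M$ is a nonempty set of lotteries. It is *deterministic* if each of its lotteries is a single signal.

Sender commits to a mechanism. Receiver picks a lottery, observes $z$, and chooses $e$. She then observes the message of $\pi_z$ with probability $e$, and acts. In evaluating Sender's payoff, we consider mechanisms that admit a measurable profile of optimal strategies, and we break ties in his favor. Ties do not affect his payoff under a smooth distribution.

In Dall'Ara (2024), the groups are numbers $\lambda$, beliefs coincide, and $K_\lambda=\lambda k$. The persuasion mechanisms of that paper are our deterministic mechanisms. Its coordination mechanisms reduce to our mechanisms, with the effort recommendation as the announcement (see its Appendix A.3).

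### 2.3 Information policies

Let $X$ be the posterior mean of group $s$ after observing the message of $\pi$. The *information policy* of $\pi$ is $I^s_\pi(c)=\mathbb E_s(c-X)_+$. Full and null information have the policies
$$\overline I_s(c)=\int_0^cF_s(\theta)\,d\theta,\qquad \underline I_s(c)=(c-x_s)_+.$$
A function on $[0,1]$ is the policy of some signal if and only if it is convex and lies between $\underline I_s$ and $\overline I_s$ (Gentzkow and Kamenica, 2016; Kolotilin, 2018). Let $\mathcal I_s$ be the set of these functions. They are 1-Lipschitz, so $\mathcal I_s$ is compact in the supremum norm.

The *net informativeness* of $I$ is $\Delta I=I-\underline I_s$. It vanishes at $0$ and $1$. It is at most $\bar v_s:=\overline I_s(x_s)$, and strictly less at every $c\ne x_s$.

## 3 Receiver's equilibrium action and effort

Observing the message gives material payoff $\mathbb E_s(X-c)_+=(x_s-c)_++\Delta I^s_\pi(c)$. Define the *value of attention*
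$$V_s(v)=\max_{e\in[0,1]}\{ev-K_s(e)\}.$$
This function is convex and nondecreasing, and $V_s(0)=0$. Hence it is strictly increasing wherever it is positive. Its right derivative is the largest optimal effort. Group $s$ is *responsive* if $V_s(\bar v_s)>0$.

The utility of type $(c,s)$ under $\mathcal M$ is $(x_s-c)_++U_{\mathcal M}(c,s)$, where
$$U_\mu(c,s)=\int V_s\big(\Delta I^s_{\pi_z}(c)\big)\,d\mu(z),\qquad U_{\mathcal M}(c,s)=\sup_{\mu\in\mathcal M}U_\mu(c,s).$$
We write $U_\pi$ for the mechanism that offers only $\pi$. Utilities determine actions, as follows.

**Lemma 1.** *Fix a group $s$.*

1. *If $U_{\mathcal M}(\cdot,s)=U_\pi(\cdot,s)$, then, for every $c$ and every optimal strategy of $(c,s)$ under $\mathcal M$, some optimal strategy under $\pi$ takes action 1 with the same probability.*
2. *If $c$ has a continuously differentiable density $g_s$, then the group takes action 1 with probability*
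$$\int_0^{x_s}g_s(c)\,dc+\int_0^1U_{\mathcal M}(c,s)\,g_s'(c)\,dc.\tag{1}$$

## 4 Equivalence between mechanisms and signals

**Definition 1.** A mechanism $\mathcal M$ is *equivalent* to a signal $\pi$ if $U_{\mathcal M}=U_\pi$ on $[0,1]\times S$.

By Lemma 1, an equivalent signal reproduces every type's utility and action probability. It therefore gives Sender at least the same payoff under every type distribution.

**Definition 2.** A continuous, strictly increasing function $V$ on $[0,\bar v]$ with $V(0)=0$ is *regular* if either it is linear, or it is twice continuously differentiable on $(0,\bar v)$ with $V''>0$ and $\tau:=V'/V''$ is nondecreasing and concave.

For a smooth, strictly convex cost $K$ and interior effort, $\tau=eK''(e)$ at $v=K'(e)$. Costless attention is regular. So are the isoelastic cost $\lambda e^\gamma$ with $\gamma>1$ and the entropic cost $\lambda(e\log(e/e_0)-e+e_0)$, provided that the constraint $e\le1$ does not bind. The linear cost $\lambda e$ with $0<\lambda<\bar v$ is not regular. Neither is $-\log(1-e)-e$, for which $\tau(v)=v(1+v)$.

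**Theorem 1.** *The following are equivalent.*

1. *Every mechanism is equivalent to a signal.*
2. *For every smooth type distribution, no mechanism gives Sender more than the supremum of his payoffs from signals.*
3. *All responsive groups have the same belief, and their values of attention are positive multiples of one regular function $V$ on $[0,\bar v]$, where $\bar v$ is their common $\bar v_s$.*

The next result identifies the equivalent signal. No single effort can match the random effort that a lottery induces, but the signal elicits at least as much effort on average.

**Proposition 1.** *Let condition 3 hold, let some group be responsive, and let all policies refer to the common belief. Every mechanism $\mathcal M$ is equivalent to a signal with policy*
$$J=\sup_{\mu\in\mathcal M}C_\mu,\qquad C_\mu(c):=\underline I(c)+V^{-1}\Big(\int V\big(\Delta I_{\pi_z}(c)\big)\,d\mu(z)\Big).\tag{2}$$
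*For every type with $c\neq x_s$, the largest optimal effort under this signal is at least the expected effort of any optimal strategy under $\mathcal M$.*

The function $C_\mu$ assigns to each outside option its certainty equivalent of the lottery. The main step is to show that $C_\mu$ is convex, so that one signal delivers all these certainty equivalents at once. Concavity of $\tau$ gives convexity on each side of the prior mean. Monotonicity of $\tau$ rules out a concave kink at the prior mean.

For the converse, suppose that screening never helps. By separation, the utilities from any finite menu can be reproduced by one lottery offered to all types. Now add to the menu a signal that reveals whether the state exceeds $t$. Type $t$ then gets her full-information utility, so almost every signal in the reproducing lottery reveals this event. Any type who finds the threshold signal optimal must then receive exactly its informativeness, with no randomness. With one or two such types, we obtain each part of condition 3.

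**Corollary 1.** *Let beliefs coincide, $S=[\underline\lambda,\overline\lambda]$ with $0<\underline\lambda<\overline\lambda$, and $K_\lambda=\lambda k$. The conditions of Theorem 1 hold if and only if $V_{\underline\lambda}(v)=bv^q$ on $[0,\bar v]$ for some $b\ge0$ and $q\ge1$. In particular, they hold if $k(e)=e^\gamma$ with $\gamma>1$ and $\gamma\underline\lambda\ge\bar v$. In that case $q=\gamma/(\gamma-1)$ and*
$$\Delta J(c)=\sup_{\mu\in\mathcal M}\Big(\int\Delta I_{\pi_z}(c)^q\,d\mu(z)\Big)^{1/q}.$$

If $b=0$ or $q=1$, effort is the same for all $v\in(0,\bar v)$. Otherwise, $k(e)$ is proportional to $e^{q/(q-1)}$ on the range of efforts that these $v$ induce. Thus, if effort varies with informativeness, only isoelastic costs preserve the equivalence.

The requirement of a common belief does not come from randomization.

**Proposition 2.** *Let each responsive group have a strictly increasing $V_s$ on $[0,\bar v_s]$, as with costless attention. Every deterministic mechanism is equivalent to a signal if and only if all responsive groups have the same belief. If they do not, a menu of three signals is strictly better for Sender than every signal under some smooth type distribution.*

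**On the connection with Dall'Ara (2024).** For a deterministic menu, $C_\mu$ is the policy of the signal itself, whatever $V$ is. Formula (2) then reduces to Dall'Ara's upper envelope, which explains why that theorem needs no condition on costs. For isoelastic costs, that paper shows that randomization does not raise Sender's payoff if he knows the outside option. Corollary 1 lets both dimensions of the type be private, reproduces utilities and actions type by type, and provides a converse.

## 5 The value of screening and upper censorships

If condition 3 fails, the gain from screening need not be small.

**Theorem 2.** *If the type distribution is supported on $n$ types, no mechanism gives Sender more than $n$ times the supremum of his payoffs from signals. The factor $n$ cannot be lowered, even with a common belief, a known outside option, and costs $\lambda e$.*

In the construction, types with higher attention costs receive more informative signals, but less often. The lower frequency deters types with lower costs from imitating them.

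If condition 3 holds, an optimal signal is optimal among all mechanisms. An *upper censorship* reveals the states below a threshold and pools the others.

**Corollary 2.** *In the setting of Corollary 1, let $k(e)=e^\gamma$ with $\gamma>1$ and $\gamma\underline\lambda\ge\bar v$. Let $(c,\lambda)$ have a continuously differentiable density $g$. If*
$$\tilde g(c)=\int\lambda^{-1/(\gamma-1)}g(c,\lambda)\,d\lambda$$
*is nondecreasing on $[0,p]$ and nonincreasing on $[p,1]$ for some $p\in(0,1)$, then an upper censorship is optimal among all mechanisms.*

Theorem 2 of Dall'Ara (2024) allows any cost, but considers deterministic menus and requires all conditional densities of $c$ to be single-peaked with the same peak.

## 6 Discussion and interpretation

KMZL show by example that the equivalence can fail with more than two actions. In our population, any one type who uses three actions is enough.

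**Proposition 3.** *Let some group be responsive. Add a type with a positive belief density, a continuous attention cost, and finitely many actions whose payoffs are affine in $\theta$. Suppose that three of her actions are each uniquely optimal on some open interval of states, and that she strictly gains from full information net of attention costs. Then, for some mechanism, no signal reproduces the utilities of all types.*

Our converse results use two features of the domain. Every outside option is possible in every group, and the distribution of $c$ may depend on the group. On smaller domains, a signal can be optimal although condition 3 fails. Examples are the ordered types of Guo and Shmaya (2019), and Dall'Ara's case of linear costs with a known outside option and a monotone reverse hazard rate. We do not characterize all such domains. Nor does Proposition 2 cover deterministic menus when beliefs differ and some responsive $V_s$ is flat near zero.

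## 7 Conclusion

Screening an inattentive receiver is useless for all type distributions exactly when the responsive types share a belief and, up to scale, a regular value of attention. In that case, every mechanism reduces to the upper envelope of its certainty equivalents. Otherwise, one signal can secure as little as a fraction $1/n$ of the optimal payoff. Optimal mechanisms outside the regular class remain to be characterized.

## Appendix A. Preliminaries

We omit the group index when one group is fixed. A mechanism is *finite* if it has finitely many lotteries, each with finite support.

### A.1 Replication by one lottery

Fix groups 1 and 2, possibly equal, and let $\mathcal X=\{(I^1_\pi,I^2_\pi):\pi\text{ is a signal}\}$. A Borel probability $\nu$ on $\mathcal X$ *replicates* $\mathcal M$ if
$$U_{\mathcal M}(c,s)=\int V_s(\Delta I^s(c))\,d\nu\qquad\text{for all }c\in[0,1],\ s\in\{1,2\}.\tag{A.1}$$

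**Lemma A.1.** *If no $\nu$ replicates a finite mechanism $\mathcal M$, then, under some smooth type distribution, $\mathcal M$ gives Sender strictly more than the supremum of his payoffs from signals.*

*Proof.* We first show that $\mathcal X$ is compact. Draw $\theta$ from $f=(f_1+f_2)/2$ and define the bounded vector
$$Y=\big(f_1(\theta),\,\theta f_1(\theta),\,f_2(\theta),\,\theta f_2(\theta)\big)/f(\theta).$$
Let $\hat Y$ be its expectation given the message. Then $I^1_\pi(c)=\mathbb E(c\hat Y_1-\hat Y_2)_+$ and $I^2_\pi(c)=\mathbb E(c\hat Y_3-\hat Y_4)_+$. By Strassen (1965), the possible laws of $\hat Y$ are exactly those dominated by the law of $Y$ in the convex order. These laws form a weakly compact set, and $\mathcal X$ is its continuous image.

Hence the right-hand sides of (A.1), as $\nu$ varies, form a compact convex subset of $L^2[0,1]^2$. Both sides of (A.1) are continuous in $c$, so $U_{\mathcal M}$ lies outside this set. Strict separation gives functions $\psi_s$ with
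$$\sum_s\int U_{\mathcal M}(c,s)\psi_s(c)\,dc>\sup_\pi\sum_s\int U_\pi(c,s)\psi_s(c)\,dc.$$
Utilities are uniformly bounded, so we may take each $\psi_s$ to be a polynomial. Give the groups equal probability, and let $g_s$ satisfy $g_s'=\varepsilon\psi_s$ and $\int g_s=1$. For small $\varepsilon>0$, $g_s$ is positive. The claim follows from (1). If the two groups coincide, use one coordinate throughout. ∎

### A.2 Threshold signals

Let $\ell_t$ be the tangent to the differentiable, strictly convex function $\overline I$ at $t$. For $t\in(0,1)$, the signal that reveals only whether $\theta>t$ has policy $\max\{\ell_t,\underline I\}$. We write $B_t$ for both the signal and its policy.

**Lemma A.2.** *Let $\nu$ replicate a mechanism $\mathcal M$ that contains $B_t$, and let $V(\Delta\overline I(t))>0$. Then $I\ge B_t$ almost surely under $\nu$. If also $U_{\mathcal M}(c)=V(\Delta B_t(c))>0$, then $I(c)=B_t(c)$ almost surely.*

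*Proof.* We have $U_{\mathcal M}(t)=V(\Delta\overline I(t))$, and $V$ is strictly increasing where it is positive. So (A.1) and $I\le\overline I$ give $I(t)=\overline I(t)$ almost surely. A supporting line of $I$ at $t$ then supports $\overline I$, so it equals $\ell_t$. Hence $I\ge B_t$. The second claim follows from this inequality and (A.1) at $c$. ∎

### A.3 Quasi-arithmetic means

For probability weights $w_i$, let $A(v_1,\dots,v_n)=V^{-1}\big(\sum_iw_iV(v_i)\big)$. Consider an open interval on which $V$ is twice continuously differentiable with $V',V''>0$. On it, define
$$H=(V')^2/V'',\qquad h=H\circ V^{-1},\qquad \phi=V'\circ V^{-1}.$$

Let $\alpha(u)=A(v+u\sigma)$ for a direction $\sigma\in\mathbb R^n$, and let $m=\alpha(0)$. Differentiating $V(\alpha(u))$ twice gives
$$V'(m)\alpha''(0)=\sum_iw_iV''(v_i)\sigma_i^2-\frac{\big(\sum_iw_iV'(v_i)\sigma_i\big)^2}{H(m)}.\tag{A.2}$$

Since $h\circ V=V'\tau$, the function $h$ is locally Lipschitz if and only if $\tau$ is. In that case $h'\circ V=1+\tau'$ almost everywhere. Also, $\phi'\circ V=1/\tau$. Therefore,
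$$h\text{ is concave}\iff\tau\text{ is concave},\qquad\phi\text{ is concave}\iff\tau\text{ is nondecreasing}.\tag{A.3}$$

## Appendix B. Proofs

### B.1 Proof for Section 3

*Proof of Lemma 1.* Within a group, the payoff of a fixed strategy is affine in $c$, with slope minus its probability $p$ of action 1. So $\mathcal U(c)=(x-c)_++U_{\mathcal M}(c)$ is convex and Lipschitz. At $c\in(0,1)$, every optimal strategy has $-p\in\partial\mathcal U(c)$. Thus $p=\mathbf 1\{c<x\}-U_{\mathcal M}'(c)$ almost everywhere. Integrating by parts, with $U_{\mathcal M}(0)=U_{\mathcal M}(1)=0$, gives part 2.

For part 1, it suffices to show that, under a single signal, every element of $\partial\mathcal U(c)$ arises from an optimal strategy. Take $c_j\downarrow c$ with optimal efforts $e_j\to e$. By continuity, $e$ is optimal at $c$. The numbers
$$e_j\Pr(X>c_j)+(1-e_j)\mathbf 1\{x>c_j\}\in-\partial\mathcal U(c_j)$$
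converge to $e\Pr(X>c)+(1-e)\mathbf 1\{x>c\}$. Hence $-\mathcal U'(c^+)$ is the action probability of an optimal strategy. Taking $c_j\uparrow c$ gives the same for $-\mathcal U'(c^-)$, and mixing gives the values in between.

Finally, posterior means lie in $(0,1)$ almost surely. So every optimal strategy takes action 1 at $c=0$ and action 0 at $c=1$. ∎

### B.2 Proofs for Section 4

*Proof of Proposition 1.* Clearly $\underline I\le C_\mu\le\overline I$. We show that $C_\mu$ is convex, which is immediate for linear $V$. So let $V$ be regular and nonlinear.

A lottery induces a probability on the compact set $\mathcal I$, and $C_\mu(c)$ is weakly continuous in this probability. It therefore suffices to consider finitely many policies $I_i$ with weights $w_i$.

By (A.3), $h$ is concave, so $\sum_iw_iH(v_i)\le H(m)$. By the Cauchy–Schwarz inequality,
$$\Big(\sum_iw_iV'(v_i)\sigma_i\Big)^2\le\sum_iw_iH(v_i)\cdot\sum_iw_iV''(v_i)\sigma_i^2\le H(m)\sum_iw_iV''(v_i)\sigma_i^2.$$
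So (A.2) shows that $A$ is convex on $(0,\bar v)^n$. Since $\phi$ is concave, we also have
$$\sum_i\partial_iA=\frac{\sum_iw_iV'(v_i)}{V'(m)}\le1.$$

Define $\Psi(y,r)=A(y-r\mathbf 1)+r$ on the convex set $\{(y,r):y-r\mathbf 1\in[0,\bar v]^n\}$. In the interior, $\Psi$ is convex and all its partial derivatives are nonnegative. By continuity, it is convex and nondecreasing in the coordinatewise order on the whole set. The functions $I_1,\dots,I_n,\underline I$ are convex, so
$$C_\mu=\Psi(I_1,\dots,I_n,\underline I)$$
is convex.

Hence $J\in\mathcal I$. For a responsive group with $V_s=b_sV$,
$$V_s(\Delta J(c))=\sup_{\mu\in\mathcal M}b_sV(\Delta C_\mu(c))=U_{\mathcal M}(c,s).$$
For every other group, $U=0$ under all mechanisms. This proves equivalence.

Let $c\ne x_s$, so that net informativeness is below $\bar v_s$. A nonresponsive group then exerts no effort. For a responsive group, extend $\phi$ to $0$ by continuity. By Jensen's inequality, expected effort under $\mu$ is at most
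$$b_s\int\phi\big(V(\Delta I_{\pi_z}(c))\big)\,d\mu\le b_s\phi\big(V(\Delta C_\mu(c))\big)\le b_s\phi\big(V(\Delta J(c))\big).$$
The last term is the largest optimal effort under $J$. This also covers linear $V$, for which $\phi$ is constant. ∎

*Proof of Theorem 1.* Condition 3 implies condition 1 by Proposition 1, and trivially if no group is responsive. Condition 1 implies condition 2 by Lemma 1.

Assume condition 2. By Lemma A.1, every finite mechanism is replicated by some $\nu$, for any pair of groups. Steps 1–3 concern one responsive group.

**Step 1: $V$ is strictly increasing on $[0,\bar v]$.** Otherwise, $v_0=\max\{v\ge 0:V(v)=0\}$ lies in $(0,\bar v)$.

On $[x,1]$, $\Delta B_x$ falls linearly from $\bar v$ to $0$ and then stays there. Let $c_0\in(x,1)$ solve $\Delta B_x(c_0)=v_0$. By strict convexity, $\Delta\overline I(c_0)>v_0$, so $\Delta\overline I(c_2)>v_0$ for some $c_2\in(c_0,1)$. Choose $c_1\in(x,c_0)$ so close to $c_0$ that
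$$\frac{1-c_2}{1-c_1}\,\Delta B_x(c_1)<v_0.$$

Let $\mu$ give full information with probability $w>0$ and no information otherwise, where $wV(\bar v)\le V(\Delta B_x(c_1))$. Apply Lemma A.2 to $\mathcal M=\{B_x,\mu\}$. Almost surely, $I(c_1)=B_x(c_1)$. Since $\Delta I$ is convex on $[x,1]$ and vanishes at $1$, we get $\Delta I(c_2)<v_0$. So (A.1) gives $U_{\mathcal M}(c_2)=0$. This contradicts $U_\mu(c_2)>0$.

**Step 2: $C_\mu=\underline I+V^{-1}(U_\mu)$ is convex for every lottery $\mu$ with finite support.** Suppose not. The function $C_\mu$ is continuous. Take a supporting line $\ell$ of its convex envelope at a point $c$ where the two differ. Then $\ell\le C_\mu\le\overline I$ on $[0,1]$, and there are $c_1<c<c_2$ with
$$\ell(c_1)=C_\mu(c_1),\qquad\ell(c_2)=C_\mu(c_2),\qquad\ell(c)<C_\mu(c).$$

Suppose $\ell(c_1)>\underline I(c_1)$. As $t$ goes from $0$ to $c_1$, $\ell_t(c_1)$ goes continuously from $0$ to $\overline I(c_1)$. So $\ell_{t_1}(c_1)=\ell(c_1)$ for some $t_1\in(0,c_1]$. If $t_1<c_1$, then $\ell(t_1)\le\overline I(t_1)=\ell_{t_1}(t_1)$, which gives $\ell_{t_1}\le\ell$ to the right of $c_1$. If $t_1=c_1$, then $\ell=\ell_{t_1}$. In both cases,
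$$B_{t_1}(c_1)=C_\mu(c_1),\qquad B_{t_1}(c_2)\le C_\mu(c_2).$$
Symmetrically, if $\ell(c_2)>\underline I(c_2)$, some $t_2\in[c_2,1)$ satisfies $B_{t_2}(c_2)=C_\mu(c_2)$ and $B_{t_2}(c_1)\le C_\mu(c_1)$.

Let $\mathcal M$ consist of $\mu$ and those $B_{t_i}$ that we have defined. Then $U_{\mathcal M}(c_i)=U_\mu(c_i)$ for $i=1,2$. Almost surely, $I(c_i)=\ell(c_i)$. This follows from Lemma A.2 if $\ell(c_i)>\underline I(c_i)$, and from $U_{\mathcal M}(c_i)=0$ and Step 1 otherwise.

Convexity of $I$ now gives $I(c)\le\ell(c)<C_\mu(c)$. By (A.1), $U_{\mathcal M}(c)<U_\mu(c)$, a contradiction.

**Step 3: $V$ is regular.** Fix $v^*\in(0,\bar v)$. The line $v^*+F(x)(c-x)$ is a downward shift of $\ell_x$. Choose $x^*<x$ so close to $x$ that $v^*+F(x)(c-x^*)$ is strictly below $\overline I$ on $[0,1]$. For $v_i$ near $v^*$ and $\sigma_i$ near $1$,
$$c\mapsto\max\{v_i+\sigma_iF(x)(c-x^*),\ \underline I(c)\}$$
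is then a policy. Near $x^*$, its net informativeness is $v_i+\sigma_iu$, where $u=F(x)(c-x^*)$. By Step 2, there is $\varepsilon>0$ such that, for all weights,
$$\alpha(u)=A(v+u\sigma)\text{ is convex on }(-\varepsilon,\varepsilon)\text{ whenever all }|v_i-v^*|<\varepsilon\text{ and }|\sigma_i-1|<\varepsilon.\tag{B.1}$$
Parts (a) and (b) adapt Páles and Pasteczka (2020, Theorem 3.1) to these directions.

*(a) $V$ is continuously differentiable.* Take nearby points of differentiability $v_1<v^*<v_2$, directions $\sigma_i=1$, and weights with $\alpha(0)=v^*$. Then
$$\alpha'(0^\pm)=\frac{\sum_iw_iV'(v_i)}{V'(v^{*\pm})}.$$
Convexity of $\alpha$ gives $V'(v^{*+})\le V'(v^{*-})$. So the convex function $V$ is differentiable at every $v^*$. Its derivative is therefore continuous, and it is positive by Step 1.

*(b) $V$ is twice continuously differentiable.* Put weight $1-w$ on $v^*$ and weight $w$ on a nearby $v_2\ne v^*$, with $\sigma_i=1$. As $w\to0$, the convex functions $(\alpha(u)-v^*-u)/w$ converge to
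$$\rho(u)=N(u)R(u),\qquad N(u)=V(v_2+u)-V(v^*+u),\qquad R(u)=\frac1{V'(v^*+u)}.$$
So $\rho$ is convex. The function $N$ is continuously differentiable, nonzero, and has the sign of $v_2-v^*$. Hence $R$ has one-sided derivatives, and
$$N(u)\big(R'(u^+)-R'(u^-)\big)=\rho'(u^+)-\rho'(u^-)\ge0.$$
Taking $v_2$ on either side of $v^*$ shows that $R$ is differentiable. Then $\rho$ is convex and differentiable, hence continuously differentiable. So are $R$ and $V'$.

*(c) Either $V$ is linear, or $V''>0$ and $\tau$ is concave.* Let $O=\{v\in(0,\bar v):V''(v)>0\}$ and $v^*\in O$. For $v_i$ close to $v^*$, the directions $\sigma_i=\tau(v_i)/\tau(v^*)$ are allowed in (B.1). With $\bar H=\sum_iw_iH(v_i)>0$, formula (A.2) gives
$$0\le\tau(v^*)^2\,V'(m)\,\alpha''(0)=\bar H-\bar H^2/H(m).$$
So $\bar H\le H(m)$, which says that $h$ is concave near $V(v^*)$. By (A.3), $\tau$ is concave on each component of $O$, and hence bounded above there. But $\tau$ tends to infinity at any endpoint of a component that lies in $(0,\bar v)$. Therefore $O$ is empty or equals $(0,\bar v)$.

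*(d) If $V''>0$, then $\tau$ is nondecreasing.* For arbitrary $v_i\in(0,\bar v)$, consider a lottery over the policies $\max\{v_i+F(x)(c-x),\underline I(c)\}$. Let $\kappa=\sum_iw_iV'(v_i)/V'(m)$. Then
$$C_\mu'(x^-)=\kappa F(x),\qquad C_\mu'(x^+)=1+\kappa(F(x)-1).$$
Step 2 gives $\kappa\le1$. So $\phi$ is concave, and (A.3) applies.

**Step 4: Responsive groups have the same belief.** Suppose that groups 1 and 2 are responsive and $L=f_2/f_1$ is not almost everywhere constant. Choose a Lebesgue point $b\in(0,1)$ of both densities such that $L$ is not almost everywhere constant on $[0,b]$. After exchanging the groups if necessary, there are $b'<b$, $\kappa<L(b)$, and a set $G\subseteq[0,b']$ of positive measure on which $L\le\kappa$.

For small $\varepsilon>0$, let $t=b-\varepsilon>b'$, and let $y$ be the mean of $[t,b]$ under $f_1$. Since $b$ is a Lebesgue point, $y=b-\varepsilon/2+o(\varepsilon)$ and
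$$\begin{aligned}
D&:=\int_y^b(\theta-y)f_1\,d\theta=\tfrac18f_1(b)\varepsilon^2+o(\varepsilon^2),\\
r&:=\varepsilon\int_t^b|f_2-L(b)f_1|\,d\theta=o(\varepsilon^2).
\end{aligned}$$
Fix $\varepsilon$ so small that $(L(b)-\kappa)D>2r$ and $\beta:=D\big/\int_G(y-\theta)f_1\,d\theta\le1$.

Define a signal $\pi^*$ with three messages. It sends *top* if $\theta>b$. It sends *high* if $\theta\in[y,b]$, and also with probability $\beta$ if $\theta\in G$. Otherwise it sends *low*. Let $\mathcal M=\{B_t,B_b,\pi^*\}$.

After *high*, the posterior mean of group 1 is exactly $y$. So each of the three signals gives an attentive type $(y,1)$ the material payoff $\int_b^1(\theta-y)f_1\,d\theta$. By Lemma A.2, almost surely,
$$I^1(t)=\overline I_1(t),\qquad I^1(b)=\overline I_1(b),\qquad I^1(y)=B_b(y).$$

Take any signal with these properties. Types $(t,1)$ and $(b,1)$ attain their full-information material payoffs. So the message reveals, up to null sets, which of $[0,t)$, $[t,b]$, and $(b,1]$ contains the state. The two groups have the same null sets.

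An attentive type $(y,2)$ therefore takes action 0 on the first interval and action 1 on the last. On $[t,b]$, she takes action 1 with some probability $a(\theta)$. Type $(y,1)$ can imitate her, so $I^1(y)=B_b(y)$ implies $\int_t^ba(\theta)(\theta-y)f_1\,d\theta\le0$. Hence
$$\int_t^ba(\theta)(\theta-y)f_2\,d\theta\le\int_t^ba(\theta)(\theta-y)\big(f_2-L(b)f_1\big)\,d\theta\le r.$$
The material payoff of an attentive type $(y,2)$ is thus at most $\int_b^1(\theta-y)f_2\,d\theta+r$.

Under $\pi^*$, taking action 1 after *top* and *high* gives her at least
$$\int_b^1(\theta-y)f_2\,d\theta+L(b)D-r-\kappa D,$$
which is strictly more. So $I^2(y)<I^2_{\pi^*}(y)$ almost surely. Since $V_2$ is strictly increasing, (A.1) fails at $(y,2)$, a contradiction.

**Step 5: Values of attention are proportional.** Take two responsive groups. By Step 4, every signal has the same policy for both. For $w\in(0,1)$, let $\mu$ give full information with probability $w$ and no information otherwise. Define $v_s\in(0,\bar v)$ by $V_s(v_s)=wV_s(\bar v)$.

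Suppose $v_1<v_2$. Choose $t\in(0,x)$ with $\ell_t(x)=v_1$, and let $\mathcal M=\{B_t,\mu\}$. Lemma A.2 for group 1 gives $\Delta I(x)=v_1$ almost surely. Then
$$U_{\mathcal M}(x,2)=V_2(v_1)<V_2(v_2)=U_\mu(x,2),$$
a contradiction. By symmetry, $v_1=v_2$ for all $w$. That is, $V_1/V_1(\bar v)=V_2/V_2(\bar v)$. ∎

*Proof of Corollary 1.* Write $W=V_{\underline\lambda}$. Then $V_\lambda(v)=(\lambda/\underline\lambda)\,W(v\underline\lambda/\lambda)$. If $W(v)=bv^q$ on $[0,\bar v]$, condition 3 follows.

Conversely, assume condition 3 and $W(\bar v)>0$. Then $W$ is regular and every group is responsive. So $W(rv)=\beta(r)W(v)$ for some function $\beta$, all $r\in[\underline\lambda/\overline\lambda,1]$, and all $v\in(0,\bar v)$. Differentiating from the left at $r=1$ shows that $vW'(v)/W(v)$ is a constant $q$. Convexity gives $q\ge1$.

Finally, let $k(e)=e^\gamma$ and $\gamma\underline\lambda\ge\bar v$. The optimal effort is $(v/\gamma\lambda)^{1/(\gamma-1)}\le1$, so
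$$V_\lambda(v)=\frac{\gamma-1}{\gamma}\,(\gamma\lambda)^{-1/(\gamma-1)}\,v^{\gamma/(\gamma-1)}.\tag{B.2}$$
Now apply (2). ∎

*Proof of Proposition 2.* With a common belief, the upper envelope of the policies in the menu is equivalent to the menu, as in Dall'Ara (2024). If beliefs differ, the argument in Step 4 uses only strict monotonicity of $V_1$ and $V_2$, and shows that $\{B_t,B_b,\pi^*\}$ cannot be replicated. Apply Lemma A.1. ∎

### B.3 Proofs for Section 5

*Proof of Theorem 2.* Let type $i$ have probability $P_i$, and let $p_i$ be the supremum over signals of her probability of action 1. Conditioning on the announcement shows that no mechanism gives Sender more than $\sum_iP_ip_i$. His supremum over signals is at least $\max_iP_ip_i$. This proves the upper bound.

*The environment.* Fix $0<\delta<\varepsilon<1$, $\beta>0$, and a small $\eta>0$. The outside option is $1/2$. With probability $\eta$, the state is uniform on $[1/2,1]$. Otherwise it equals $(1-Z)/2$, where $\Pr(Z\le z)=z^\beta$ on $[0,1]$.

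For small $\eta$, the prior mean is below $1/2$, and a unique $z_0\in(0,1)$ solves
$$\frac{(1-\eta)\beta}{2(1+\beta)}\,z_0^{1+\beta}=\frac\eta4.$$
For $r\in(0,1]$, consider the threshold signal at $(1-rz_0)/2$. Its net informativeness at $1/2$ and the probability of its high message are
$$v(r)=\tfrac\eta4\big(1-r^{1+\beta}\big),\qquad Q(r)=\eta+(1-\eta)(rz_0)^\beta.$$
As $\eta\to0$, $z_0^\beta$ has order $\eta^{\beta/(1+\beta)}$, so $Q(r)/Q(r')\to(r/r')^\beta$.

For $i=1,\dots,n$, type $i$ has cost $\lambda_ie$ with $\lambda_i=v(\delta^i)$, and probability proportional to $1/Q(\delta^i)$. We omit the normalizing constant from Sender's payoffs.

*Signals.* Inattentive types take action 0. Given a signal, let $j$ be the largest index of a type who exerts positive effort. The net informativeness at $1/2$ is then at least $v(\delta^j)$.

Among events of a given probability, the highest states maximize the integral of $\theta-1/2$. This maximum is strictly decreasing in the probability beyond $\eta$. So every attentive type takes action 1 with probability at most $Q(\delta^j)$. Sender's payoff from any signal is therefore at most
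$$\max_j\sum_{i\le j}\frac{Q(\delta^j)}{Q(\delta^i)}.$$
As $\eta\to0$, this bound converges to a limit no larger than $1/(1-\delta^\beta)$.

*A mechanism.* Lottery $j\in\{1,\dots,n\}$ announces and uses the threshold signal with $r=\varepsilon\delta^j$ with probability $(1-\varepsilon)^j$. Otherwise it gives no information. In units of $\eta/4$, it gives type $i$ the utility
$$(1-\varepsilon)^j\big(\delta^{i(1+\beta)}-(\varepsilon\delta^j)^{1+\beta}\big)_+.$$
For $j<i$, this is zero. For $j>i$, it is at most $(1-\varepsilon)^{i+1}\delta^{i(1+\beta)}$. For $j=i$, it exceeds that number.

So type $i$ picks lottery $i$, and exerts effort 1 when the informative signal is announced. Sender gets
$$\sum_i(1-\varepsilon)^i\,\frac{Q(\varepsilon\delta^i)}{Q(\delta^i)},$$
whose limit as $\eta\to0$ is at least $n(1-\varepsilon)^n\varepsilon^\beta$.

The limiting ratio of the two payoffs is thus at least $n(1-\varepsilon)^n\varepsilon^\beta(1-\delta^\beta)$. Choosing $\varepsilon$, then $\beta$, and then $\delta$ small makes this arbitrarily close to $n$. ∎

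*Proof of Corollary 2.* By Corollary 1, it suffices to optimize over policies $J$. By (1) and (B.2), Sender's payoff is an increasing affine function of $\int\Delta J(c)^q\,\tilde g'(c)\,dc$.

We use the standard comparison with an upper censorship, as in KMZL and Dall'Ara (2024). Choose $t\in[0,p]$ with $\ell_t(p)=J(p)$. The upper censorship at $t$ equals $\overline I$ on $[0,t]$ and $\max\{\ell_t,\underline I\}$ on $[t,1]$. By convexity of $J$, or by tangency if $t=p$, it lies above $J$ on $[0,p]$ and below $J$ on $[p,1]$. It therefore weakly improves on $J$. Sender's payoff is continuous in $t$, so a best upper censorship exists. ∎

### B.4 Proof for Section 6

*Proof of Proposition 3.* If condition 1 of Theorem 1 fails, there is nothing to prove. Otherwise, a responsive group $s$ has a strictly increasing $V_s$.

Offer all threshold signals. Every type $(c,s)$ then gets her full-information utility. A signal that reproduces these utilities has policy $\overline I_s$, so it reveals the state almost surely.

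With a threshold signal, an attentive added type uses at most two actions. Her material payoff is then at most her full-information payoff from the best pair of actions. This is strictly below her full-information payoff from all actions. Her value of attention is strictly increasing where it is positive, so her utility from the menu is strictly below her utility from the signal. ∎
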